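# Onset of ballistic motion on Anderson attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-selective dissipation drives a quantum particle along a disordered lattice. Simulations have suggested that the drift velocity follows the sine of the dissipator phase α and that ordinary diffusion accompanies the drift. We prove that on the infinite chain a nonrandom velocity exists for all parameters, and we determine it for strong and for weak disorder W. At strong disorder it vanishes identically on a whole interval of phases. Ballistic motion sets in at a boundary that tends to cos²α = 2γ|sin α|, where γ is the dissipation rate. Below this threshold the displacement grows as a sublinear power of time, and just above it the fluctuations are superdiffusive. At weak disorder the loss of velocity is linear in W, with an explicit coefficient, and the times between quantum jumps follow an exponentially truncated power law.

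*Introduction. –* A bath need not erase Anderson localization. The bond dissipators of Ref. [1] drive a disordered chain into a steady state built from a few localized modes, an "Anderson attractor" [2]. Yusipov, Laptyeva and Ivanchenko simulated quantum trajectories in this state on a ring of 200 sites [3]. For nonzero dissipator phase they found ballistic motion, a sine-shaped velocity curve, normal diffusion about the drift, and non-Poissonian jump statistics.

Rigorous work on open Anderson models has addressed other questions. Fröhlich and Schenker proved diffusion under a different, translation-covariant noise [4]. Klausen and Warzel proved decay of coherences for local dissipators, including bond dissipators [5].

A biased classical walk in a random environment can have zero velocity [6–8]. Quantum versions of this sliding transition, and of Sinai's walk, have been studied perturbatively and numerically in chains with asymmetric incoherent hopping [9–11]. Li, Yu and Zhang derived a random-potential scaling limit for a chain with random, zero-mean biases in its jump operators [12]. In the model of Ref. [3] all jump operators are identical, and only the site energies are random.

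Here we show that this model nevertheless has a sliding transition, and we locate it. The main tool is a pair of inequalities, derived from positivity of the density matrix, that compare the full quantum problem with a classical walk even across resonant sites. A separate analysis gives the velocity and the jump statistics at weak disorder. The dissipation rate is arbitrary throughout.

*Model. –* One particle on ℤ evolves by the Lindblad equation $\dot\varrho=\mathcal L\varrho$ with

$$H=\sum_j\big(\epsilon_j|j\rangle\langle j|-|j\rangle\langle j+1|-|j+1\rangle\langle j|\big),\qquad V_j=(|j\rangle+e^{i\alpha}|j+1\rangle)(\langle j|-e^{-i\alpha}\langle j+1|).$$

Each $V_j$ acts at rate $\gamma>0$. The $\epsilon_j$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. We write $s=\sin\alpha$ and $\Delta_j=\epsilon_{j+1}-\epsilon_j$. Disorder probabilities and averages are denoted by $\mathbb P$ and $\mathbb E$, and averages at fixed disorder by $\langle\cdot\rangle$. Constants $C$ do not depend on $W$.

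Absorb $e^{i\alpha j}$ into $|j\rangle$, and set $u_j=(|j\rangle+|j+1\rangle)/\sqrt2$ and $w_j=|j\rangle-|j+1\rangle$. Then

$$\mathcal L\varrho=-i(\tilde H\varrho-\varrho\tilde H^\dagger)+\sum_jr_j|u_j\rangle\langle u_j|,\qquad r_j=2\gamma\langle w_j|\varrho|w_j\rangle. \tag{1}$$

After a real energy shift, the no-jump Hamiltonian has the Hatano–Nelson form [13]

$$(\tilde H\psi)_j=\epsilon_j\psi_j+a(\psi_j-\psi_{j-1})-b(\psi_{j+1}-\psi_j),\qquad a=e^{-i\alpha}-i\gamma,\quad b=e^{i\alpha}-i\gamma. \tag{2}$$

A jump on bond $j$ resets the wave function to $u_j$. It then evolves as $\psi^j(t)=e^{-i\tilde Ht}u_j$, and the next jump occurs on bond $l$ after time $t$ with density $2\gamma|\langle w_l|\psi^j(t)\rangle|^2$.

With $n_j=\varrho_{jj}$, $c_j=\varrho_{j+1,j}$ and $d_j=\varrho_{j+1,j-1}$, Eq. (1) gives

$$(\mathcal L\varrho)_{jj}=J_{j-1}-J_j,\qquad J_j=\gamma(n_j-n_{j+1})+2\,\mathrm{Im}(e^{i\alpha}c_j), \tag{3a}$$

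$$(\mathcal L\varrho)_{j+1,j}=-(4\gamma+i\Delta_j)c_j-2\gamma\,\mathrm{Re}\,c_j+ie^{-i\alpha}(n_j-n_{j+1})+2\gamma(n_j+n_{j+1})+ibd_{j+1}-i\bar ad_j, \tag{3b}$$

$$(\mathcal L\varrho)_{j+1,j-1}=-(4\gamma+i\Delta_{j-1}+i\Delta_j)d_j+i(ac_{j-1}+b\varrho_{j+2,j-1}-\bar a\varrho_{j+1,j-2}-\bar bc_j). \tag{3c}$$

The particle starts in $u_0$. Let $X_t$ be its measured position and $x(t)$ the center of mass of a single trajectory. Since $\sum_j|J_j|\le(2\gamma+2)\,\mathrm{Tr}\,\varrho$, the mean of any 1-Lipschitz function of $X_t$ changes at a bounded rate, and $\langle X_t^2\rangle\le C(1+t)^2$. We call these facts the *speed bound*.

We also use the time-averaged distribution

$$P_T(X=j)=T^{-1}\int_0^\infty e^{-t/T}\varrho_{jj}(t)\,dt,$$

with mean $\langle\cdot\rangle_T$. For $\lambda=1/T$, the matrix $\hat\varrho=(\lambda-\mathcal L)^{-1}|u_0\rangle\langle u_0|$ has $n_j=TP_T(X=j)$. Summing (3a) gives its currents:

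$$J_j=P_T(X>j)\quad(j\ge1),\qquad J_j=-P_T(X\le j)\quad(j\le-1). \tag{4}$$

*Asymptotic states and velocity. –* Define effective rates to the right and to the left,

$$R_j=\gamma\frac{(\Delta_j-2\cos\alpha)^2+B_+^2}{\Delta_j^2+24\gamma^2},\qquad L_j=\gamma\frac{(\Delta_j+2\cos\alpha)^2+B_-^2}{\Delta_j^2+24\gamma^2},\qquad B_\pm=\sqrt{8(1\pm2\gamma s+3\gamma^2)},$$

and their ratio $\mu_j=\mu(\Delta_j)=L_j/R_j$. Put $\eta(y)=1/(1+|y|)$ and

$$\chi_j=\eta(\Delta_j)\big[\eta(\epsilon_{j+1}-\epsilon_{j-1})+\eta(\epsilon_{j+2}-\epsilon_j)\big],\qquad \mu_j^\pm=\mu_je^{\pm C_0\chi_j}.$$

**Lemma 1.** Let $\varrho$ be a nonzero positive semidefinite solution of $\mathcal L\varrho=0$, or let $\varrho=\hat\varrho$ with $\lambda\le1/(1+W)$. There are constants $C,C_0$, depending only on $\gamma$, such that $n_{j\pm1}+|J_j|\le Cn_j$ for all $j$, and

$$\mu_j^-(n_{j+1}+J_j/L_j)\le n_j\le\mu_j^+(n_{j+1}+J_j/L_j)\quad\text{if }J_j\ge0, \tag{5a}$$

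$$n_j\le\mu_j^+n_{j+1}\quad\text{if }J_j\le0. \tag{5b}$$

For $\hat\varrho$, the bond $j=0$ is excluded from (5).

*Proof.* Set $\lambda=0$ in the stationary case. The diagonal equation gives

$$\gamma(n_{j-1}+n_{j+1})\le(2\gamma+1)n_j+2|c_{j-1}|+2|c_j|.$$

Positivity gives $|\varrho_{jl}|^2\le n_jn_l$, so $n_{j\pm1}\le Cn_j$. Hence every matrix element within a fixed distance of $(j,j)$ is $O(n_j)$. Equation (3c) then yields $|d_j|\le C\eta(\epsilon_{j+1}-\epsilon_{j-1})n_j$.

The real-linear map $c\mapsto(4\gamma+i\Delta)c+2\gamma\,\mathrm{Re}\,c$ has an inverse of norm $O(\eta(\Delta))$. Dropping $d_j$, $d_{j+1}$ and $\lambda c_j$ from the equation for $c_j$ therefore changes $c_j$ by $O(\chi_jn_j)$. What remains is

$$6\gamma\,\mathrm{Re}\,c_j-\Delta_j\,\mathrm{Im}\,c_j=s(n_j-n_{j+1})+2\gamma(n_j+n_{j+1}),$$

$$\Delta_j\,\mathrm{Re}\,c_j+4\gamma\,\mathrm{Im}\,c_j=(n_j-n_{j+1})\cos\alpha.$$

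Solving and substituting in (3a), we obtain

$$J_j=R_jn_j-L_jn_{j+1}+O(\chi_jn_j).$$

Both rates lie between positive constants. If $J_j\ge0$, the ratio $(J_j+L_jn_{j+1})/(R_jn_j)$ equals $1+O(\chi_j)$ and exceeds $1/C$, so its logarithm is $O(\chi_j)$. If $J_j\le0$, then $L_jn_{j+1}/(R_jn_j)\ge\max(1/C,\,1-C\chi_j)$. ∎

By an *extended steady state* we mean a random positive semidefinite matrix that is covariant under translations of the disorder, solves $\mathcal L\varrho=0$, and has $\mathbb En_0=1$. By (3a) and ergodicity, its current $J$ is a nonrandom constant.

**Theorem 1.** For all $W,\gamma>0$ and all $\alpha$ there is a nonrandom $v(\alpha)=-v(-\alpha)$ such that

$$\mathbb E\langle|x(t)/t-v|\rangle\le\mathbb E\langle|X_t/t-v|\rangle\to0\qquad(t\to\infty).$$

If an extended steady state exists, then $v=J$. Otherwise $v=0$.

*Proof.* The inequality is Jensen's, and oddness follows from the reflection $j\to1-j$. By the speed bound it suffices to prove convergence in probability.

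Suppose an extended steady state $\varrho$ exists. The no-jump part $\mathcal L_0$ of (1) is bounded in the norm $\sup_{j,l}\mathbb E|\varrho_{jl}|$. The positive matrix $e^{t\mathcal L_0}\varrho$ has derivative $-\sum_jr_j|\psi^j(t)\rangle\langle\psi^j(t)|$, so it decreases to a covariant $\varrho^\infty\ge0$ with $\mathcal L_0\varrho^\infty=0$.

Averaging the diagonal of this last equation shows that all jump rates of $\varrho^\infty$ vanish. Thus $\varrho^\infty w_j=0$, and all entries of $\varrho^\infty$ coincide. The $(j+1,j)$ equation then reads $\Delta_j\varrho^\infty_{jj}=0$, so $\varrho^\infty=0$. Consequently

$$\varrho=\sum_jr_j\int_0^\infty|\psi^j(t)\rangle\langle\psi^j(t)|\,dt. \tag{6}$$

Let $\tau_j=\int_0^\infty\|\psi^j\|^2dt$ be the mean waiting time after a jump on bond $j$, and let $p_{jl}$ be the probability that the next jump is on bond $l$. Equation (6) and covariance give

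$$\mathbb E[r_0\tau_0]=1,\qquad r_l=\sum_jr_jp_{jl}.$$

We now view the disorder from the particle, following Kozlov [14]. Let $\nu=\mathbb Er_0$. The measure $r_0\mathbb P/\nu$ is invariant for the disorder seen from the latest jump. Since $\langle w_{j\pm1}|u_j\rangle\ne0$, we have $p_{j,j\pm1}>0$. It follows that $r_0>0$ almost surely and that every invariant event is translation invariant. The measure is therefore ergodic and equivalent to $\mathbb P$.

For bounded $f$, put $\bar f_l=(f_l+f_{l+1})/2$. Integrating (3a) along $\psi^0(t)$ gives

$$\sum_lp_{0l}\bar f_l-\bar f_0=\sum_j(f_{j+1}-f_j)\int_0^\infty J_j[\psi^0(t)]\,dt.$$

Truncations of $f_j=|j|$ show that $\sum_l|l|p_{0l}\le C(1+\tau_0)$. Truncations of $f_j=j$, together with (6), give $\mathbb E[r_0\sum_llp_{0l}]=J$. By Birkhoff's theorem, the time $t_k$ and the bond $Y_k$ of the $k$th jump satisfy $t_k/k\to1/\nu$ and $Y_k/t_k\to J$ almost surely. Apply the speed bound from the first jump after time $(1-\delta)t$, and let $t\to\infty$ and then $\delta\to0$. This proves $X_t/t\to J$.

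Now suppose that no extended steady state exists. The covariant matrix

$$\varrho^\lambda=\lambda\sum_j(\lambda-\mathcal L)^{-1}|u_j\rangle\langle u_j|$$

has $\mathbb En_0^\lambda=1$, and the entries of $\mathcal L\varrho^\lambda$ are $O(\lambda)$ in $L^1$. We claim that $\mathbb E\min(n_0^\lambda,1)\to0$ as $\lambda\to0$.

If not, take a sequence along which this quantity stays bounded away from zero. By Komlós's theorem [15], an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge almost surely in Cesàro mean to one integrable limit. A diagonal argument applies this to all entries at once. The limit is positive, covariant and stationary. It is nonzero by concavity of $\min(\cdot,1)$, so it can be normalized to an extended steady state, a contradiction.

The currents (4) obey $|J_j|\le\min(1,Cn_j)$. Translating each bond to the origin gives

$$\lambda\sum_{0<|j|\le1/\lambda}\mathbb E|J_j|\le\mathbb E\min(2,Cn_0^\lambda)\to0.$$

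Hence $\mathbb E\langle\min(|X|/T,1)\rangle_T\to0$. The nonnegative functions $y\mapsto\mathbb E\langle\min(|X_{yT}|/T,1)\rangle$ are uniformly Lipschitz, so they also tend to zero at $y=1$. ∎

*Strong disorder. –* The transition is governed by

$$F(p)=\lim_{y\to\infty}\int_{-y}^y\big[\mu(\Delta)^p-1\big]\,d\Delta.$$

The limit exists because the even part of the integrand is $O(\eta(\Delta)^2)$. With $y=\Delta-2\cos\alpha$,

$$\mu-1=\frac{8y\cos\alpha+16(\cos^2\alpha-2\gamma s)}{y^2+B_+^2}.$$

Using also $\int\ln(1+B^2/y^2)\,dy=2\pi B$, we find

$$F(0)=0,\qquad F'(0)=2\pi(B_--B_+),\qquad F(1)=\frac{16\pi}{B_+}(\cos^2\alpha-2\gamma s). \tag{7}$$

Let $0<\alpha<\pi$ and $\alpha\ne\pi/2$. Then $F$ is strictly convex and $F'(0)<0$. Also $F(p)\to\infty$ as $p\to\infty$, because $\mu>1$ on an interval. Thus $F$ has a unique positive zero $\kappa=\kappa(\alpha,\gamma)$, and $\kappa<1$ exactly when $\cos^2\alpha>2\gamma s$.

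**Theorem 2.** Fix $\gamma>0$.

(i) As $W\to\infty$, uniformly in $0\le\alpha\le\pi$,

$$v=\frac{4\sqrt2\,\pi\gamma}{W}\,\frac{\max(0,\;2\gamma\sin\alpha-\cos^2\alpha)}{\sqrt{1+2\gamma\sin\alpha+3\gamma^2}}+O\!\left(\frac{\ln^2W}{W^2}\right). \tag{8}$$

For all large $W$, the velocity is exactly zero if $\cos^2\alpha-2\gamma s>C\ln^2W/W$. It is strictly positive if $\cos^2\alpha-2\gamma s<-C\ln^2W/W$.

(ii) Let $\kappa<1$, $0<\delta<\kappa$ and $W\ge W_0(\alpha,\gamma,\delta)$. For almost every realization of the disorder,

$$P_T\big(T^{\kappa-\delta}<X\le T^{\kappa+\delta}\big)\to1\qquad(T\to\infty).$$

(iii) Let $1<\kappa<2$, $\delta>0$ and $W\ge W_0(\alpha,\gamma,\delta)$. For all large $T$,

$$T^{-1}\int_0^\infty e^{-t/T}\,\mathbb E\langle(x(t)-vt)^2\rangle\,dt\ge T^{3-\kappa-\delta}.$$

The exponent $\kappa$ plays the role of the Kesten–Kozlov–Spitzer exponent [7], and the series used below are those of the classical theory [6–8].

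*Proof.* Put $\vartheta=\ln W/W$ and $\Pi^\pm_{j,l}=\prod_{k=j}^l\mu_k^\pm$. We first show that, for large $W$ and for $p$ in a bounded interval,

$$\mathbb E(\Pi^\pm_{1,m})^p=\exp\big(m[F(p)/W+O(\vartheta^2)]\big)\qquad\text{for all }m\ge1. \tag{9}$$

The variable $f_j=(\mu_j^\pm)^p-1$ depends only on $\epsilon_{j-1},\dots,\epsilon_{j+2}$, and $|f_j|\le C\eta(\Delta_j)$. For every real $y$ we have $\mathbb E\,\eta(\epsilon_0-y)\le C\vartheta$. Integrating the energies one at a time gives

$$\mathbb E\chi_j\le C\vartheta^2,\qquad \mathbb E\prod_{j\in\mathcal S}|f_j|\le(C\vartheta)^{|\mathcal S|}$$

for every finite set $\mathcal S$. The density of $\Delta_j$ is $\max(0,1-|\Delta|/W)/W$, which is even. Hence $\mathbb Ef_j=F(p)/W+O(\vartheta^2)$.

Denote the left side of (9) by $\mathcal E_m$, with $\mathcal E_m=1$ for $m\le0$. Expand $\prod_j(1+f_j)$. In each term containing $f_m$, isolate the maximal chain $\mathcal S$ of indices that ends at $m$ and has successive gaps at most 3. Independence gives

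$$\mathcal E_m=\mathcal E_{m-1}+\sum_{\mathcal S}\mathcal E_{\min\mathcal S-4}\;\mathbb E\prod_{j\in\mathcal S}f_j.$$

There are at most $3^{k-1}$ chains of size $k$. If all earlier ratios $\mathcal E_l/\mathcal E_{l-1}$ exceed $1/2$, these chains contribute at most $3^{k-1}2^{3k}(C\vartheta)^k$ to $\mathcal E_m/\mathcal E_{m-1}$. By induction every ratio is $1+O(\vartheta)$. Reinserting this estimate gives $\mathcal E_m/\mathcal E_{m-1}=1+\mathbb Ef_m+O(\vartheta^2)$, which proves (9).

Define $Z_j^\pm=\sum_{l\ge j}\Pi^\pm_{j,l}/L_l$. Since $\gamma/L_m=1+O(\eta(\Delta_m))$, the same recursion shows that an extra final factor $\gamma/L_m$ multiplies $\mathbb E\Pi^\pm_{1,m}$ by $1+O(\vartheta)$. Summing geometric series gives

$$1/\mathbb EZ^\pm_0=\gamma\max(0,-F(1))/W+O(\vartheta^2). \tag{10}$$

Moreover, $\mathbb EZ_0^-=\infty$ when $F(1)>CW\vartheta^2$.

We next bound the displacement from both sides. For $1\le j\le l\le y$, Eqs. (4) and (5a) give $T\ge n_j\ge\Pi^-_{j,l}J_l/L_l$. Therefore

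$$P_T(X>y)\le CT/M_y,\qquad M_y=\max_{1\le j\le l\le y}\Pi^-_{j,l}. \tag{11}$$

Suppose that some positive moment of $\Pi^+_{1,m}$ decays exponentially in $m$. Iterating (5a), with $J_l\le1$ and $n_l\le T$, gives $n_j\le Z_j^+$ for $j\ge1$. Iterating (5b) gives $n_j\le\Pi^+_{j,-1}n_0$ for $j<0$, where $n_0\le CZ_1^+$. Thus

$$P_T(X\le y)\le T^{-1}\Big(Z_*+\sum_{1\le j\le y}Z_j^+\Big), \tag{12}$$

where $Z_*$ is almost surely finite and independent of $T$.

(i) If $v>0$, Theorem 1 supplies an extended steady state with current $v$. Iterating (5a) gives $n_0\ge vZ_0^-$, so $v\le1/\mathbb EZ_0^-$. For the phase $-\alpha$, the quantity $F(1)$ is bounded below by a positive constant, so $v(-\alpha)\le0$. Hence

$$0\le v(\alpha)\le1/\mathbb EZ_0^-.$$

If $F(1)<-CW\vartheta^2$, apply (12) with $y=hT$ and let $T\to\infty$. The ergodic theorem and Theorem 1 give $1-e^{-h/v}\le h\,\mathbb EZ_0^+$, where the left side is read as 1 if $v=0$. Letting $h\to0$ yields $v\ge1/\mathbb EZ_0^+$. Equations (7) and (10) now prove (i).

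Parts (ii) and (iii) require deep traps. We claim that for every $p>\kappa$, all sufficiently large $W$, and all large $y$,

$$\mathbb P(\Pi^-_{1,m}\ge y)\ge y^{-p}\qquad\text{for some }m\le CW\ln y. \tag{13}$$

Tilt $\mathbb P$ by the weight $(\Pi^-_{1,m})^\kappa$. Fix $0<\theta<F'(\kappa)$, and choose a small $h>0$ with $F(\kappa\pm h)\mp hF'(\kappa)<h\theta/2$. For large $W$ and $m$, Markov's inequality and (9) at $\kappa\pm h$ show that the event

$$\big|(W/m)\ln\Pi^-_{1,m}-F'(\kappa)\big|\le\theta$$

has tilted probability at least $1/2$. Its original probability is then at least

$$\tfrac12\exp\big(-(m/W)[\kappa(F'(\kappa)+\theta)+CW\vartheta^2]\big).$$

Taking $m=\lceil W\ln y/(F'(\kappa)-\theta)\rceil$ with $\theta$ small proves (13).

(ii) Choose $p\in(\kappa-\delta,\kappa)$. Since $p<1$ and $F(p)<0$, Eq. (9) gives $\mathbb E(Z_0^+)^p<\infty$. Almost surely,

$$\sum_{1\le j\le y}Z_j^+\le\Big[\sum_{1\le j\le y}(Z_j^+)^p\Big]^{1/p}=O(y^{1/p}).$$

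By (12), $P_T(X\le T^{\kappa-\delta})\to0$.

Now choose $\kappa<p<p'<\kappa+\delta$. Products of length $m$ that start $m+3$ sites apart are independent. Hence (13) gives

$$\mathbb P(M_y<y^{1/p'})\le\exp\big(-y^{1-p/p'}/(CW\ln y)\big),$$

which is summable over integer $y$. The Borel–Cantelli lemma and (11) give $P_T(X>T^{\kappa+\delta})\to0$.

(iii) Here $v>0$. Fix a large $K$ and $p\in(\kappa,\kappa+\delta)$. Since $p>1$, independent blocks and (13) show that $M_{vT/2}\ge KT$ with probability at least of order $T^{1-p}/\ln T$. On this event, Eq. (11), the Cauchy–Schwarz inequality and the speed bound give

$$\langle X\rangle_T\le vT/2+CT/\sqrt K\le3vT/4.$$

By Jensen's inequality, the time average of $\langle(x(t)-vt)^2\rangle$ is then at least $(vT/4)^2$. Averaging over the disorder proves (iii). ∎

A finite ring rounds the transition. Under the assumptions of (ii), Lemma 1 also applies to a steady state on $N$ sites. A current $J\le0$ would force $\prod_j\mu_j^+\ge1$ around the ring, which by (9) almost surely fails for large $N$. Thus $J>0$, and (5a) gives $J\le C/M_{N-3}$. The ring velocity $NJ$ is therefore positive, but at most $N^{1-1/(\kappa+\delta)}$ for large $N$.

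*Weak disorder and jump statistics. –* Without disorder, the particle is trapped for long times near the dark state, which moves at velocity $2s$. This is the Lévy mechanism familiar from subrecoil cooling [16]. Weak disorder limits the trapping time. Let $\nu$ be the long-time jump rate, and let $S(\tau)$ be the long-time fraction of intervals between jumps that exceed $\tau$.

**Theorem 3.** Fix $\gamma>0$ and $0<\alpha<\pi$, and put $\Gamma=W^2/(24\sin\alpha)$. As $W\to0$,

$$v=2\sin\alpha-W\sqrt{\frac{\sin\alpha}{48\gamma}}+o(W),\qquad \nu=W\sqrt{\frac{\gamma}{12\sin\alpha}}+o(W). \tag{14}$$

At any fixed value of $\Gamma\tau>0$,

$$S(\tau)=\frac{e^{-\Gamma\tau}}{\sqrt{2\pi\gamma\tau}}\,(1+o(1)). \tag{15}$$

*Proof.* Constants may now depend on $\alpha$. Fix $\Lambda\ge1$ and let $0<\lambda\le\Lambda W^2$. All estimates below are uniform in this range. Put

$$z=\omega+i\lambda/2,\qquad\varphi=(\tilde H-z)^{-1}u_0,\qquad D_l=\varphi_l-\varphi_{l-1}.$$

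By Plancherel's theorem,

$$\int_0^\infty e^{-\lambda t}|\psi^0\rangle\langle\psi^0|\,dt=\int\frac{d\omega}{2\pi}\,|\varphi\rangle\langle\varphi|.$$

*Step 1: estimates for every potential.* By (2),

$$aD_l-bD_{l+1}=(z-\epsilon_l)\varphi_l+u_0(l). \tag{16}$$

Define the flux $\Phi_l=2s|\varphi_l|^2+2\,\mathrm{Im}(b\bar\varphi_lD_{l+1})$. Multiplying (16) by $2\bar\varphi_l$ and taking imaginary parts gives

$$\Phi_{l-1}-\Phi_l=2\gamma|D_l|^2+\lambda|\varphi_l|^2-2u_0(l)\,\mathrm{Im}\,\varphi_l.$$

Summation gives $\|D\|^2+\sup_l|\Phi_l|\le C\sup_l|\varphi_l|$. With the definition of $\Phi_l$, this implies $\|D\|+\sup_l|\varphi_l|\le C$. For $l<0$ we have $\Phi_l\le0$, so $|\varphi_l|\le C|D_{l+1}|$. Hence $\sum_{l\le1}|\varphi_l|^2\le C$. Equation (16) also gives

$$\|\varphi\|^2\le C/\omega^2\qquad(|\omega|\ge W). \tag{17}$$

Since $|a|^2-|b|^2=4\gamma s>0$, we can solve (16) for $D$:

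$$D_l=\sum_{m\ge0}\beta_m\big[(z-\epsilon_{l+m})\varphi_{l+m}+u_0(l+m)\big],\qquad\beta_m=a^{-1}(b/a)^m.$$

Here $\sum\beta_m=i/(2s)$ and $\sum|\beta_m|^2=1/(4\gamma s)$.

The source part of $D_l$ vanishes for $l\ge2$, decays geometrically to the left, and sums to $i/(\sqrt2s)$. The remaining part is $O(|\omega|+W)$. We use $|\varphi_{-M}|\le C|D_{1-M}|$ and sum the increments from $-M$ to $1$, with $M$ logarithmically large. For $|\omega|\le1$ this gives $\varphi_1=i/(\sqrt2s)+O(\sqrt{|\omega|+W})$. Writing $\|\cdot\|_+$ for the norm on $l\ge2$, we obtain

$$2\gamma\|D\|_+^2+\lambda\|\varphi\|_+^2=\Phi_1=1/s+O\big(\sqrt{|\omega|+W}\big). \tag{18}$$

The series also gives $\|D\|_+\le C(|\omega|+W)\|\varphi\|_+$. Replacing $\varphi_{l+m}$ by $\varphi_l$ in it, we get

$$\|D-g\varphi\|_+\le C(|\omega|+W)^2\|\varphi\|_+,\qquad g_l=\frac{i\omega}{2s}-\xi_l,\qquad\xi_l=\sum_{m\ge0}\beta_m\epsilon_{l+m}. \tag{19}$$

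*Step 2: the steady state.* By (18) and (19), $\|\varphi\|^2\ge1/(CW^2)$ for $|\omega|\le W$. Thus $\int_0^\infty e^{-\lambda t}\|\psi^j\|^2dt\ge1/(CW)$ for every $j$. Decomposing $\mathrm{Tr}\,\hat\varrho=1/\lambda$ according to the last jump gives $\lambda\sum_jr_j[\hat\varrho]\le CW$.

For any positive matrix, the Cauchy–Schwarz inequality gives

$$|c_j-n_j|^2\le n_jr_j/(2\gamma),\qquad|c_j-n_{j+1}|^2\le n_{j+1}r_j/(2\gamma). \tag{20}$$

Hence $\lambda(\langle X\rangle_T-\tfrac12)=\lambda\sum_jJ_j[\hat\varrho]=2s+O(\sqrt W)$. Letting $\lambda\to0$ shows that $v>0$ for small $W$, so an extended steady state exists.

From now on $n_j,c_j,r_j$ refer to this state. The proof of Theorem 1 gives $\nu=\mathbb Er_0$ and $S(t)=\mathbb E[r_0\|\psi^0(t)\|^2]/\nu$. The identity $\mathbb E[r_0\tau_0]=1$ gives $\nu\le CW$. Since $J_0=v$, Eq. (20) yields $\mathbb E|v-2sn_0|\le C\sqrt W$, and therefore

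$$\mathbb E|n_0-1|\le C\sqrt W. \tag{21}$$

*Step 3: self-averaging.* Fix a large $A$ and consider the window $|\omega|\le AW$. Let $h_l$ be either $\xi_l/W$ or $(|\xi_l|^2-\mathbb E|\xi_l|^2)/W^2$. Both sequences are bounded, centered and ergodic, with laws independent of $W$. We claim that

$$\int_{|\omega|\le AW}\mathbb E\Big[r_0\Big|\sum_{l\ge2}h_l|\varphi_l|^2\Big|\Big]d\omega\to0. \tag{22}$$

Replace $h_l$ by its average $h_l^{(M)}$ over the $M=\lceil W^{-1/2}\rceil$ sites starting at $l$. Since $\|D\|_+\le C_AW\|\varphi\|_+$, the sum changes by at most $C_AM(W\|\varphi\|_+^2+1)$. This contributes $O(MW)$ to the integral. By (6), covariance and (21), the remainder is at most

$$2\pi\,\mathbb E\big[|h_0^{(M)}|n_0\big]\le2\pi\,\mathbb E|h_0^{(M)}|+C\sqrt W\to0.$$

This proves (22).

Now $2\gamma\,\mathbb E|g_l|^2=\gamma\omega^2/(2s^2)+\Gamma$. Insert (19) in (18), multiply by $r_0$, and average using (22). Since $\Gamma$ is of order $W^2$, we obtain

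$$\mathbb E[r_0\|\varphi\|_+^2]=\frac{\nu/s}{\gamma\omega^2/(2s^2)+\Gamma+\lambda}+o(1)\qquad\text{in }L^1(|\omega|\le AW). \tag{23}$$

The sites $l\le1$ contribute $O(AW^2)$ to the integral of $\mathbb E[r_0\|\varphi\|^2]$ over the window. By (17), energies outside the window contribute $O(1/A)$. Letting $W\to0$ and then $A\to\infty$ gives

$$\nu\int_0^\infty e^{-\lambda t}S(t)\,dt=\frac{\nu}{\sqrt{2\gamma(\Gamma+\lambda)}}+o(1).$$

As $\lambda\to0$ the left side tends to 1. Hence $\nu=\sqrt{2\gamma\Gamma}\,(1+o(1))$, which is the second formula in (14).

Taking $\lambda$ proportional to $\Gamma$ shows that the Laplace transform of $\Gamma^{-1/2}S(y/\Gamma)$ converges to that of $e^{-y}/\sqrt{2\pi\gamma y}$. The continuity theorem and the monotonicity of $S$ give (15).

*Step 4: the velocity.* Averaging the definitions of $J_0$ and $r_0$ gives the exact relation

$$v=2s-\frac{s\nu}{2\gamma}+2\cos\alpha\;\mathbb E\,\mathrm{Im}\,c_0.$$

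It remains to show that $\mathbb E\,\mathrm{Im}\,c_0=o(W)$. By (6),

$$\mathbb E\,\mathrm{Im}\,c_0=\lim_{\lambda\to0}\mathbb E\Big[r_0\int\frac{d\omega}{2\pi}I(\omega)\Big],\qquad I=\mathrm{Im}\sum_l\bar\varphi_lD_l.$$

In the window, (19) and (22) replace $I$ by $\omega\|\varphi\|_+^2/(2s)$ with total error $o(W)$. The leading term of (23) is even in $\omega$, so the window contributes $o(W)$.

Outside the window we work at fixed potential. For $AW\le|\omega|\le\omega_0$, with $A$ large and $\omega_0$ small, Eqs. (18) and (19) give

$$I(\omega)=\frac1{\gamma\omega}+O\big(W/\omega^2+|\omega|^{-1/2}\big).$$

The odd term cancels, so the integral over this range is $O(1/A+\sqrt{\omega_0})$.

The spectrum of the clean $\tilde H$ lies in the closed lower half-plane and meets the real axis only at zero. For $|\omega|>\omega_0$, the resolvent identity therefore shows that $I$ differs from its clean value at $\lambda=W^2$ by at most $C(\omega_0)W(1+|\omega|)^{-3}$.

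For the clean chain at $\lambda=W^2$, the integral of $I$ over all $\omega$ vanishes. Indeed, the momentum distribution of $\psi^0(t)$ is proportional to $(1+\cos q)e^{-4\gamma t(1-\cos q)}$, which is even in $q$. The clean integral over the window is $o(1)$, by (18) and (19) with $\xi=0$. Comparison with the clean chain thus gives, uniformly in the potential,

$$\int_{|\omega|>AW}I\,d\omega=O(1/A+\sqrt{\omega_0})+o(1).$$

Multiply by $r_0$ and average, using $\nu\le CW$. Letting $W\to0$, and then $A\to\infty$ and $\omega_0\to0$, completes the proof. ∎

*Conclusions. –* A nonzero dissipator phase does not by itself produce ballistic motion on an Anderson attractor. At strong disorder the particle drifts only when $|\sin\alpha|$ exceeds

$$\sin\alpha_c=\sqrt{1+\gamma^2}-\gamma,$$

up to an uncertainty $O(\ln^2W/W)$ in the threshold. For $\gamma=0.1$, the value used in Ref. [3], this gives $\alpha_c\approx0.36\pi$. The phase $\alpha=\pi/4$ is then ballistic at weak disorder and has exactly zero velocity at strong disorder, whereas $\alpha=\pi/2$ is ballistic in both limits. Just above the threshold, rare traps make the disorder-averaged spreading about the drift faster than diffusive.

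At weak disorder the first correction to $2\sin\alpha$ is proportional to $W\sqrt{\sin\alpha}$, so it is neither sine-shaped nor analytic in the disorder variance. The same calculation identifies $24\sin\alpha/W^2$ as the time that cuts off the distribution of intervals between jumps.

Theorem 1 holds at every disorder strength. Theorems 2 and 3 are asymptotic, and we do not claim that they cover the value $W=1$ simulated in Ref. [3]. The phase boundary at intermediate disorder is not determined here, and at $\alpha=0$ we have shown only that $v=0$.
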